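# Symplectic Field Theory of the Galilean Covariant Representations of Arbitrary Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The five-dimensional form of Galilean covariance is known to give phase-space wave equations for spin 0 and spin 1/2. We determine all spins $s$ and gyromagnetic ratios $g$ for which such an equation exists. Any number of auxiliary components, any differential order and any polynomial non-minimal coupling are allowed. We require that the equation reduce locally to a second-order Schrödinger equation for a single spin. On the light cone, only $s=0$ and $s=1/2$ with $g=2$ occur. Off the light cone, the possibilities are $s=0$, $s=1/2$ with any $g$, and $s=1$ with $g=1$. Each case is realized in an arbitrary electromagnetic field. When only the Galilei subgroup is kept, every $s$ and $g$ is realized by a first-order minimally coupled equation, and we find the exact minimal number of components.

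## I. Introduction

Galilean covariance was developed by Takahashi and collaborators in the late 1980s [1], and a related geometric formulation is due to Duval et al. [2]. Non-relativistic fields are written as tensors or spinors on a flat (4,1) space, with the mass as a fifth momentum. The Klein-Gordon and Dirac equations of that space become the Schrödinger equation and the Lévy-Leblond equation [3].

The phase-space description of quantum mechanics comes from Wigner, Groenewold and Moyal [4]. Oliveira et al. [5] used its star product to represent the Galilei group on phase-space amplitudes. Petronilo, Ulhoa and Santana [6] joined the two formalisms. They obtained the scalar and spinor equations and recovered the Pauli equation and its Landau levels, which were studied further in Ref. [7]. Our goal is to find how far this construction extends.

Higher spins have a long history. Belinfante [8] conjectured that $g=1/s$. Hagen and Hurley [9] obtained this value from Galilei invariant equations with the minimal number $6s+1$ of components, and larger systems are known to give other values. Niederle and Nikitin [10] classified the first-order Galilei invariant equations for scalar and vector fields. Five-dimensional Duffin-Kemmer-Petiau and Bargmann-Wigner equations have also been written [11], but the latter become incompatible under minimal coupling [10].

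Similar difficulties are familiar for relativistic fields [12], where they survive a large class of non-minimal couplings [13]. In four dimensions, a chiral formulation keeps the right number of degrees of freedom for every spin [14]. We know of no earlier result that decides the question for all five-dimensional equations at once.

Let $\kappa^2/2m$ be the rest energy, so that $\kappa=0$ is the light cone. Under the definitions of Section IV, we prove that the complete list is the following.

| Spin | $\kappa=0$ | $\kappa\neq0$ |
|---|---|---|
| $0$ | exists | exists |
| $1/2$ | exists only for $g=2$ | exists for every $g$ |
| $1$ | does not exist | exists only for $g=1$ |
| $\geq 3/2$ | does not exist | does not exist |

The proof uses the group $SO(2,1)$ that survives in a uniform magnetic field. This group forces the determinant of the equation to factorize, and the factors restrict the Landau levels.

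The paper is organized as follows. Sections II and III recall the Galilean manifold and its phase space. Section IV defines the class of equations. Section V constructs the cases in the table, and Section VI excludes all others. Section VII treats arbitrary spin under the Galilei subgroup. Section VIII contains concluding remarks.

## II. Galilean Covariance

The Galilean manifold $\mathcal G$ has coordinates $q^\mu=(\mathbf q,t,q^5)$ and a metric whose nonzero entries are $g_{ij}=\delta_{ij}$ and $g_{45}=g_{54}=-1$. We take $\hbar=1$. With $p_4=-\mathcal E$ and $p_5=-m\neq0$, the mass shell is

$$p^\mu p_\mu=\mathbf p^2-2m\mathcal E=-\kappa^2 .\tag{1}$$

The constant $k$ of Ref. [6] is $i\kappa$. We take $\kappa$ real in the constructions, while the exclusions of Section VI hold for any complex $\kappa$.

Fields carry finite-dimensional representations of $\mathrm{Spin}(4,1)$. The homogeneous Galilei group is the subgroup that fixes the null vector $\partial/\partial q^5$.

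The external potential is $A_\mu=(\mathbf A,-\phi,0)$. It is smooth and independent of $q^5$. Its field strength has components $F_{ij}=\epsilon_{ijk}B_k$, $F_{i4}=E_i$ and $F_{\mu5}=0$.

## III. Hilbert Space and Symplectic Structure

On $T^*\mathcal G$, left multiplication by the Moyal product defines the operators

$$\widehat Q^\mu=q^\mu\star=q^\mu+\frac i2\frac{\partial}{\partial p_\mu},\qquad \widehat P_\mu=p_\mu\star=p_\mu-\frac i2\frac{\partial}{\partial q^\mu}.$$

The gauge covariant momenta are $\Pi_\mu=(p_\mu-eA_\mu)\star$, with $e\neq0$. They satisfy $[\Pi_\mu,\Pi_\nu]=ieF_{\mu\nu}$. Here and below, fields act by star multiplication.

Write

$$\Psi(q,p)=\int d^5y\;e^{-ip\cdot y}\,K(x,x'),\qquad x=q+\frac y2,\quad x'=q-\frac y2 .$$

Then $\widehat Q^\mu$ and $\widehat P_\mu$ act on $K$ as $x^\mu$ and $-i\partial/\partial x^\mu$. We impose $\widehat P_5\Psi=-m\Psi$ and undo this transform in the fourth and fifth pairs of variables. The coordinates $x'^4,x'^5$ are inert parameters. What remains is a time-dependent amplitude in the Hilbert space $L^2(d^3q\,d^3p)$, on which

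$$\Pi_5=-m,\qquad \Pi_4=-\mathcal E,\qquad \mathcal E=i\partial_t-e\phi,$$

$$[\Pi_i,\Pi_j]=ie\,\epsilon_{ijk}B_k,\qquad [\mathcal E,\Pi_i]=ieE_i .\tag{2}$$

## IV. Symplectic Quantum Mechanics and Covariant Equations

A *covariant equation* is a system $L\Psi=0$ with three properties:

- The field $\Psi$ takes values in a finite-dimensional representation $V$ of $\mathrm{Spin}(4,1)$.
- The square matrix $L$ is polynomial in $\Pi_\mu$, $F_{\mu\nu}$ and the derivatives of $F_{\mu\nu}$.
- The expression $L\Psi$ transforms as $\Psi$ does.

Every such $V$ is equivalent to its conjugate dual. The definition therefore includes the field equation of every invariant polynomial Lagrangian bilinear in $\bar\Psi$ and $\Psi$.

We next say what it means to describe one particle. Take a uniform magnetic field, put $\Pi_5=-m$, and regard $\mathcal E$ and $\mathbf B$ as commuting variables. The equation *describes spin $s$ with gyromagnetic ratio $g$* if

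$$U\begin{pmatrix}L&0\\0&1\end{pmatrix}W=\begin{pmatrix}\mathcal E-H&0\\0&1\end{pmatrix}.\tag{3}$$

Here the unit blocks may have any size. The matrices $U$ and $W$ are rotation covariant, are polynomial in $\boldsymbol\Pi,\mathcal E,\mathbf B$, and have polynomial inverses. The Hamiltonian is a rotation invariant matrix of size $2s+1$,

$$2mH=\boldsymbol\Pi^2+\kappa^2-ge\,\mathbf S\cdot\mathbf B+R .\tag{4}$$

The $S_i$ are the spin matrices. Assign dimension 1 to $\boldsymbol\Pi$ and dimension 2 to $\mathbf B$. The remainder $R$ is any polynomial in $\boldsymbol\Pi$ and $\mathbf B$ whose terms contain $\mathbf B$ and have dimension at least 3. Every invariant polynomial Hamiltonian with the correct free limit has this form. We call $H$ *second order* if $R$ is at most quadratic in $\boldsymbol\Pi$.

Equation (3) says that the auxiliary components can be eliminated by local operations, without dividing by anything that depends on the field. In particular there is no critical field at which a constraint is lost. It holds, by block Gaussian elimination, whenever the auxiliary components can be solved for one after another with constant coefficients. This is how the Pauli equation is obtained in Ref. [6].

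Once an equation is reduced to $\mathcal E\psi=H\psi$ with $H$ Hermitian, its Wigner function is the matrix

$$f_w=\psi\star\psi^\dagger .$$

It is the Weyl symbol of a positive operator, and $\int\operatorname{tr}f_w=\|\psi\|^2$. Let $h$ be the symbol of $H+e\phi$. For smooth, rapidly decreasing amplitudes, associativity of the star product gives

$$i\partial_tf_w=h\star f_w-f_w\star h .$$

## V. Spin 0, 1/2 and 1 Symplectic Representations

The reductions in this section hold in arbitrary fields $\mathbf E(\mathbf q,t)$ and $\mathbf B(\mathbf q,t)$.

### A. Spin 0 and spin 1/2

The scalar equation $(\Pi^\mu\Pi_\mu+\kappa^2)\Psi=0$ is already of the form $2m\mathcal E\Psi=(\boldsymbol\Pi^2+\kappa^2)\Psi$.

For spin 1/2 we use the matrices of Ref. [6],

$$\gamma^i=\begin{pmatrix}\sigma^i&0\\0&-\sigma^i\end{pmatrix},\quad \gamma^4=\begin{pmatrix}0&0\\\sqrt2&0\end{pmatrix},\quad \gamma^5=\begin{pmatrix}0&-\sqrt2\\0&0\end{pmatrix},$$

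and add a Pauli term with real coefficient $a$:

$$\Big(\gamma^\mu\Pi_\mu-i\kappa+\frac a2\gamma^\mu\gamma^\nu F_{\mu\nu}\Big)\Psi=0 .$$

Put $\Psi=(\psi,\chi)$ and $N=\kappa-a\,\boldsymbol\sigma\cdot\mathbf B$. The upper row gives $\sqrt2\,m\chi=-(\boldsymbol\sigma\cdot\boldsymbol\Pi-iN)\psi$. The lower row then gives

$$2m(\mathcal E+a\,\boldsymbol\sigma\cdot\mathbf E)\psi=(\boldsymbol\sigma\cdot\boldsymbol\Pi+iN)(\boldsymbol\sigma\cdot\boldsymbol\Pi-iN)\psi .$$

Since $(\boldsymbol\sigma\cdot\boldsymbol\Pi)^2=\boldsymbol\Pi^2-e\,\boldsymbol\sigma\cdot\mathbf B$, the Hamiltonian has the form (4) with

$$g=2+\frac{4a\kappa}{e}.$$

Thus $g=2$ occurs on the light cone, and every $g$ occurs off it.

### B. Spin 1

Let $\kappa\neq0$ and let $\Psi_{\mu\nu}$ be antisymmetric. With $\epsilon^{12345}=1$, consider

$$\tfrac12\,\epsilon^{\mu\nu\rho\sigma\tau}\,\Pi_\rho\Psi_{\sigma\tau}=\kappa\,\Psi^{\mu\nu}.\tag{5}$$

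This is the self-duality equation of Townsend, Pilch and van Nieuwenhuizen [15]. Its (3+1) form is a ten-component system of a type that appears in Ref. [10]. We need it to show that the classification is sharp.

Set $\psi_i=\Psi_{5i}$, $\eta_i=\Psi_{4i}$, $f=\Psi_{45}$ and $\Psi_{ij}=\epsilon_{ijk}\chi_k$. The components of (5) are

$$\begin{aligned}
m\boldsymbol\chi&=-\boldsymbol\Pi\times\boldsymbol\psi-\kappa\boldsymbol\psi, &\qquad \kappa f&=-\boldsymbol\Pi\cdot\boldsymbol\chi,\\
m\boldsymbol\eta&=\mathcal E\boldsymbol\psi-\boldsymbol\Pi f+\kappa\boldsymbol\chi, &\qquad \kappa\boldsymbol\eta&=\mathcal E\boldsymbol\chi+\boldsymbol\Pi\times\boldsymbol\eta .
\end{aligned}$$

The first three determine $\boldsymbol\chi$, $f$ and $\boldsymbol\eta$ in turn. In particular, $mf=(\boldsymbol\Pi+ie\mathbf B/\kappa)\cdot\boldsymbol\psi$.

Write $C=\boldsymbol\Pi\times$ and $(\mathbf S\cdot\mathbf v)\boldsymbol\psi=i\mathbf v\times\boldsymbol\psi$. From (2),

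$$C\boldsymbol\Pi f=ie\mathbf Bf,\qquad [\mathcal E,C]=e\,\mathbf S\cdot\mathbf E,\qquad C^2\boldsymbol\psi=\boldsymbol\Pi(\boldsymbol\Pi\cdot\boldsymbol\psi)-(\boldsymbol\Pi^2-e\,\mathbf S\cdot\mathbf B)\boldsymbol\psi .$$

The fourth equation, multiplied by $m$, becomes

$$2\kappa\,\mathcal E\boldsymbol\psi=-e\,(\mathbf S\cdot\mathbf E)\boldsymbol\psi+(\kappa\boldsymbol\Pi-ie\mathbf B)f-\frac\kappa m(C^2-\kappa^2)\boldsymbol\psi .$$

Hence $\mathcal E\boldsymbol\psi=H\boldsymbol\psi$, where

$$2mH_{ij}=(\boldsymbol\Pi^2+\kappa^2)\delta_{ij}-e\Big[\mathbf S\cdot\Big(\mathbf B+\frac m\kappa\mathbf E\Big)\Big]_{ij}+\frac{ie}{\kappa}(\Pi_iB_j-B_i\Pi_j)+\frac{e^2}{\kappa^2}B_iB_j .\tag{6}$$

This Hamiltonian is Hermitian and second order, and it has $g=1$.

For the Landau problem, take $\mathbf B$ along the third axis, with $b=eB>0$. The Hamiltonian couples the states with Landau number $n=\ell+\lambda$ and spin projection $\lambda=1,0,-1$, at fixed $\ell$.

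For $\ell\geq1$, the operator $2mH-p_3^2-\kappa^2-(2\ell+1)b$ is tridiagonal on these states. Its diagonal is $(b,\,b^2/\kappa^2,\,-b)$. The squared moduli of its off-diagonal entries are $(\ell+1)b^3/\kappa^2$ and $\ell b^3/\kappa^2$. Its characteristic polynomial is therefore

$$w\Big[w^2-\frac{b^2}{\kappa^2}\,w-b^2-\frac{(2\ell+1)b^3}{\kappa^2}\Big].$$

The three values of $2m\mathcal E-p_3^2$ are

$$\kappa^2+(2\ell+1)b,\qquad \bigg(\frac b{2\kappa}\pm\sqrt{\kappa^2+(2\ell+1)b+\frac{b^2}{4\kappa^2}}\,\bigg)^2 .\tag{7}$$

For $\ell=0$ the values are $\kappa^2+b$ and $(\kappa+b/\kappa)^2$. For $\ell=-1$ the only value is $\kappa^2$.

## VI. Landau Levels and the Admissible Spins

Let $L$ now be any covariant equation satisfying (3). We keep $\mathbf B$ along the third axis and treat $b=eB$ as a variable.

### A. Finite blocks

The operators $\Pi_\pm=\Pi_1\pm i\Pi_2$ satisfy $[\Pi_+,\Pi_-]=2b$. The longitudinal momenta $p=(\Pi_3,\Pi_4,\Pi_5)$ commute with all the $\Pi_\mu$.

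Ordered monomials in these operators are linearly independent, so (3) is a consequence of the commutation relations alone. It remains valid if we substitute

$$\Pi_-=z,\qquad \Pi_+=2b\,\partial_z .$$

Then $(\Pi_1^2+\Pi_2^2)z^n=(2n+1)b\,z^n$ for any $n$.

Let $V_\lambda\subset V$ be the eigenspace $S_3=\lambda$. Rotation invariance about the third axis implies that $L$ preserves the finite-dimensional space

$$X_\ell=\bigoplus_{\lambda\in s+\mathbb Z}z^{\ell+\lambda}V_\lambda$$

for every complex $\ell$. Its matrix on $X_\ell$ is polynomial in $p$, $b$ and $\ell$.

If $\ell+s$ is an integer, the terms with $\ell+\lambda\geq0$ form an invariant subspace $X_\ell^+$. These are the ordinary Landau states. Let $X_\ell^-=X_\ell/X_\ell^+$.

We call each of $X_\ell$, $X^+_\ell$ and $X^-_\ell$ a *block*. For a block $X$, let $I$ be the set of values $\lambda\in\{-s,\dots,s\}$ that its definition allows. For example, $X^+_{-s}$ has $I=\{s\}$, and $X^-_{s-1}$ has $I=\{-s\}$.

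The matrices $U$ and $W$ and their inverses act on the corresponding blocks by polynomial matrices. Their determinants are therefore nonzero constants.

The background is also invariant under the group $SO(2,1)$ of the directions $3,4,5$. So $\det L|_X$ depends on $p$ only through $M^2=2\Pi_4\Pi_5-\Pi_3^2$. Evaluating (3) at $\Pi_3=0$, where $M^2=2m\mathcal E$, we obtain for all $p$

$$\det L|_X=c\,\det\big(M^2-2mH_X\big).\tag{8}$$

Here $c\neq0$ is a constant, and $H_X$ is the Hamiltonian on the block at $\Pi_3=0$.

We call the eigenvalues of $2mH_X$ the *levels* of the block. The rescaling $z\to\sqrt b\,z$ makes $\Pi_\pm$ of order $b^{1/2}$, so that $R=O(b^{3/2})$. Thus, as $b\to0$, the levels are

$$\kappa^2+b\,(2\ell+2\lambda+1-g\lambda)+o(b),\qquad\lambda\in I .\tag{9}$$

Finally, let $L_0$ be the free operator, and let $L_\lambda(p)$ be its restriction to $V_\lambda$ at $\Pi_1=\Pi_2=0$. The argument that gave (8) shows that, up to nonzero constants,

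$$\det L_\lambda=\begin{cases}M^2-\kappa^2,&\lambda\in\{-s,\dots,s\},\\ 1,&\text{otherwise.}\end{cases}\tag{10}$$

### B. Factorization of the determinant

Fix the unit timelike vector $u$ with $u_3=0$ and $u_4=u_5=1/\sqrt2$, and put $p=Mu$. Let $J$ generate the rotations in $SO(2,1)$ that fix $u$.

The operators $S_3$ and $J$ rotate two orthogonal planes and span a Cartan subalgebra of $so(4,1)$. In any weight, their eigenvalues are both integers or both half-odd integers. So the eigenvalues $j$ of $J$ on a block lie in $s+\mathbb Z$.

Since $L$ commutes with $J$, the determinant (8) is the product of the determinants $D_j(M,b)$ on the eigenspaces of $J$. Its leading coefficient in $M$ is constant, so the same is true of each $D_j$. We normalize each $D_j$ to be monic in $M$. Its degree is then independent of $b$ and $\ell$, and the squares of its roots are levels.

The factors have three properties.

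**(a) Reflection.** The complexification of $SO(2,1)$ contains an element that reverses both $u$ and $J$. Covariance extends to the complexification because $L$ is polynomial. Hence

$$D_{-j}(M,b)=\pm D_j(-M,b).$$

**(b) Divisibility.** At $M=0$, the matrix $L$ commutes with all of $so(2,1)$. By Schur's lemma, it acts by a matrix $\Lambda_r$ on the multiplicity space of the representation of dimension $2r+1$. That representation contains the weight $j$ once if $r\geq|j|$, and does not contain it otherwise. Thus

$$D_j(0,b)\propto\prod_{r\geq|j|}\det\Lambda_r .$$

In particular, if $D_{j'}=1$ and $|j|\geq|j'|$, then $D_j(0,b)$ is a constant.

**(c) The free limit.** Suppose $\kappa\neq0$. By (10), the kernel of $L_0(\kappa u)$ contains each value $S_3=-s,\dots,s$ exactly once.

This kernel is a representation of the stabilizer $SU(2)\times SU(2)$ of $u$, and spatial rotations form the diagonal subgroup. The representation $(j_1,j_2)$ restricts to $j_1\otimes j_2$. So the kernel is $(s,0)$ or $(0,s)$.

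Since $S_3$ and $J$ are the sum and the difference of the two Cartan generators, either $J=S_3$ or $J=-S_3$ on the whole kernel. The reflection in (a) exchanges the two cases and reverses $\kappa$. We fix the sign of $\kappa$ so that $J=S_3$.

The zero of $\det L_\lambda$ at $M=\kappa$ then has $j=\lambda$, and the zero at $M=-\kappa$ has $j=-\lambda$. At $b=0$ we have $\Pi_+=0$, so $L|_X$ is block triangular with diagonal entries $L_\lambda$. Therefore

$$D_j(M,0)=(M-\kappa)^{[j\in I]}\,(M+\kappa)^{[-j\in I]},\tag{11}$$

where a bracket equals 1 if its condition holds and 0 otherwise.

### C. The light cone

Let $\kappa=0$, and let $K\subset V$ be the kernel of $L_0$ at zero five-momentum. It is a representation of $\mathrm{Spin}(4,1)$.

By (10), $\det L_\lambda(Mu)$ vanishes at $M=0$ to order at most two. Hence $\dim(K\cap V_\lambda)\leq2$ for every $\lambda$. Equation (10) also gives $K\cap V_s\neq0$.

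So $K$ has a weight $(S_3,J)=(s,j)$ for some $j$. The rotation that exchanges the two planes shows that $(j,s)$ is also a weight. Then $K\cap V_j$ is a representation of $so(2,1)$ containing $J=s$, and its dimension is at least $2s+1$. We conclude that

$$s\leq\tfrac12 .$$

This bound recalls the Weinberg-Witten theorem [16], which is not used in its proof.

Now take $s=1/2$ and any $\kappa$, and consider $X^+_{-1/2}$. All $j$ are half-odd, so (a) pairs the factors $D_j$ and $D_{-j}$. The determinant at $M=0$ is therefore the square of a polynomial in $b$. By (8) and (9), the single level

$$\kappa^2+\Big(1-\frac g2\Big)b+o(b)\tag{12}$$

is such a square. If $\kappa=0$, a square has no linear term, and so $g=2$.

### D. Off the light cone

Let $\kappa\neq0$ and $s\geq1$.

*The lowest state.* On $X^+_{-s}$ we have $I=\{s\}$. By (11), $D_s$ is linear in $M$ and $D_{s-1}=1$. By (b), the root of $D_s$ does not depend on $b$. The same argument applies to $X^-_{s-1}$, where $I=\{-s\}$. Thus

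$$D_s=M-\kappa\ \text{ on }X^+_{-s},\qquad D_s=M+\kappa\ \text{ on }X^-_{s-1}.\tag{13}$$

The level of $X^+_{-s}$ equals $\kappa^2$ for all $b$, while (9) gives $\kappa^2+b(1-gs)+o(b)$. Hence

$$g=\frac1s .$$

Belinfante's value follows here with no assumption on the number of components or on the form of the coupling.

*Spin $s\geq2$.* On $X^+_{1-s}$ we have $I=\{s,s-1\}$. By (11), $D_s$ and $D_{s-1}$ are linear, and $D_{s-2}=1$ because $|s-2|<s-1$.

By (b), both roots are independent of $b$, so both levels equal $\kappa^2$. But (9) with $\lambda=s$ and $g=1/s$ gives the level $\kappa^2+2b+o(b)$. This contradiction excludes $s\geq2$, whatever the order of $H$.

*The remaining spins.* From now on let $H$ be second order. On the full block $X_\ell$, equation (11) shows that $D_s$ is quadratic:

$$D_s=(M-\alpha)^2-\delta .$$

Here $\alpha$ and $\delta$ are polynomials in $b$ and $\ell$, and $\alpha=0$ at $b=0$.

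Fix $b$ and let $\ell\to\infty$. Conjugation by the diagonal matrix $\ell^{\lambda/2}$ makes both $\Pi_+$ and $\Pi_-$ of order $\ell^{1/2}$. Hence the levels are $O(\ell)$, and the roots of $D_s$ are $O(\ell^{1/2})$. Being polynomials, $\alpha$ must be independent of $\ell$, and $\delta$ must be affine in $\ell$.

When $\ell+s$ is an integer, $D_s$ on $X_\ell$ is the product of its values on $X_\ell^+$ and $X_\ell^-$. Thus (13) gives

$$\delta|_{\ell=-s}=(\kappa-\alpha)^2,\qquad \delta|_{\ell=s-1}=(\kappa+\alpha)^2 .$$

These two values determine the affine function:

$$\delta=\kappa^2+\alpha^2+2\tau\kappa\alpha,\qquad \tau=\frac{2\ell+1}{2s-1}.\tag{14}$$

Suppose $s=3/2$, and take $\ell=-1/2$, so that $\tau=0$. The subspace has $I=\{3/2,1/2\}$ and the quotient has $I=\{-1/2,-3/2\}$. By (11), each contributes one linear factor to $D_{3/2}$.

Both roots of $D_{3/2}$ are therefore polynomials in $b$, and $\delta=Y^2$ for a polynomial $Y(b)$. Equation (14) becomes

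$$(Y-\alpha)(Y+\alpha)=\kappa^2\neq0 .$$

Both factors must be constant. Hence $\alpha$ is constant, and so $\alpha=0$.

Then (14) gives $\delta=\kappa^2$ for every $\ell$. So $\kappa^2$ is a level of $X_\ell$ for all $b$ and $\ell$, which contradicts (9) for large $\ell$. Spin 3/2 is excluded.

Together with Section V, this proves the main result.

**Theorem 1.** *A covariant equation describing spin $s$ and gyromagnetic ratio $g$, with a second-order Hamiltonian, exists if and only if one of the following holds:*

1. *$s=0$;*
2. *$s=1/2$, and either $g=2$ or $\kappa\neq0$;*
3. *$s=1$, $g=1$ and $\kappa\neq0$.*

*In each case the equation can be chosen so that its reduction holds in arbitrary electromagnetic fields. If Hamiltonians of any order are admitted, the only further candidate is $s=3/2$, $g=2/3$, $\kappa\neq0$.*

Equation (14) also fixes the shape of the spin 1 spectrum. Every spin 1 equation in the theorem has the levels

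$$\Big(\alpha\pm\sqrt{\kappa^2+\alpha^2+2(2\ell+1)\kappa\alpha}\Big)^2 ,$$

and comparison with (9) gives $\alpha=b/2\kappa+O(b^2)$. Equation (7) is the case $\alpha=b/2\kappa$.

These levels are not affine in $\ell$, so $R\neq0$ for spin 1. For spin 1/2 with $R=0$, the level (12) is exactly linear in $b$, and it is a square only if $g=2$. We obtain the following consequence.

**Corollary.** *Among all covariant equations, the plain Pauli Hamiltonian, with $R=0$, occurs only for $s=0$ and for $s=1/2$ with $g=2$. These are the two cases of Ref. [6].*

## VII. Arbitrary Spin Symplectic Representation

The obstruction came from transformations in $SO(2,1)$ that change the mass. It disappears if only the Galilei subgroup is required.

### A. The equation

Let $s\geq1/2$ and let $g$ be real. On $\mathbb C^3\otimes\mathbb C^{2s+1}$, define the Hermitian matrix

$$Q_{ij}=\delta_{ij}+ig\,\epsilon_{ijk}S_k .$$

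Let $\psi$ have $2s+1$ components, and let $\chi=(\chi_j)$ be taken modulo the kernel of $Q$. The Lagrangian density

$$\mathcal L=\psi^\dagger\Big(\mathcal E-\frac{\kappa^2}{2m}\Big)\psi-\chi_i^\dagger Q_{ij}\Pi_j\psi-\psi^\dagger\Pi_iQ_{ij}\chi_j+2m\,\chi_i^\dagger Q_{ij}\chi_j$$

gives the first-order system

$$\Big(\mathcal E-\frac{\kappa^2}{2m}\Big)\psi=\Pi_iQ_{ij}\chi_j,\qquad Q_{ij}(2m\chi_j-\Pi_j\psi)=0 .\tag{15}$$

By (2), $\Pi_iQ_{ij}\Pi_j=\boldsymbol\Pi^2-ge\,\mathbf S\cdot\mathbf B$. So in every electromagnetic field, (15) is equivalent to

$$2m\mathcal E\psi=(\boldsymbol\Pi^2+\kappa^2-ge\,\mathbf S\cdot\mathbf B)\psi .$$

Under a Galilean boost,

$$\boldsymbol\Pi\to\boldsymbol\Pi+m\mathbf v,\qquad \mathcal E\to\mathcal E+\mathbf v\cdot\boldsymbol\Pi+\tfrac12m\mathbf v^2,\qquad \chi_j\to\chi_j+\tfrac12v_j\psi .$$

The combination $2m\chi_j-\Pi_j\psi$ is unchanged. So is $2m\mathcal E-\Pi_iQ_{ij}\Pi_j$, because $Q_{ij}+Q_{ji}=2\delta_{ij}$. Hence (15) is Galilei covariant.

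For $b>0$, its Landau levels are

$$\mathcal E=\frac bm\Big(n+\frac12-\frac{g\lambda}2\Big)+\frac{p_3^2+\kappa^2}{2m},\qquad \lambda=-s,\dots,s .$$

The spectrum of Ref. [6] is the case $s=1/2$, $g=2$.

To count components, write $Q=1-g\,\mathbf T\cdot\mathbf S$, where $(T_k)_{ij}=-i\epsilon_{kij}$ are the spin 1 matrices. On the subspaces of total spin $s+1$, $s$ and $s-1$, the eigenvalues of $Q$ are

$$1-gs,\qquad 1+g,\qquad 1+g(s+1),$$

with multiplicities $2s+3$, $2s+1$ and $2s-1$. The system (15) has $2s+1+\operatorname{rank}Q$ components.

### B. The number of components is minimal

Consider any first-order minimally coupled operator

$$L=\beta^0\varepsilon+\beta^i\Pi_i+\beta,\qquad \varepsilon=\mathcal E-\frac{\kappa^2}{2m},$$

with constant matrices of size $n_0$. Assume that it satisfies (3), with any remainder $R$. Boost covariance is not assumed. We use Löwdin's partitioning method [17].

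Give $\varepsilon$ dimension 2, and work with formal series graded by dimension. A matrix of such series is invertible when its constant term is.

The constant term of (3) shows that $\beta$ has corank $d=2s+1$. Choose bases in which $\beta=\operatorname{diag}(0_d,1)$, and label the two blocks by 0 and 1. Gaussian elimination reduces $L$ to $\operatorname{diag}(\Sigma,1)$, where

$$\Sigma=L_{00}-L_{01}L_{11}^{-1}L_{10}=\beta^i_{00}\Pi_i+\beta^0_{00}\,\varepsilon-\beta^i_{01}\beta^j_{10}\,\Pi_i\Pi_j+\cdots .$$

Equation (3) now reads

$$\tilde U\operatorname{diag}(\Sigma,1)=\operatorname{diag}(\mathcal E-H,1)\,\tilde W,$$

with $\tilde U$ and $\tilde W$ invertible. Its constant term shows that $\tilde U_{01}$ and $\tilde W_{10}$ have zero constant terms. Hence the constant terms $U_0$ of $\tilde U_{00}$ and $W_0$ of $\tilde W_{00}$ are invertible.

The upper left block of the equation is

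$$\tilde U_{00}\,\Sigma=\Big(\varepsilon-\frac{Q_{ij}\Pi_i\Pi_j+R}{2m}\Big)\tilde W_{00}.$$

In dimension 1, this gives $\beta^i_{00}=0$. In dimension 2, $\varepsilon$ and the nine products $\Pi_i\Pi_j$ are linearly independent, since the three commutators are the independent variables $ieB_k$. Therefore

$$Q_{ij}=2m\,U_0\,\beta^i_{01}\,\beta^j_{10}\,W_0^{-1}.$$

So $Q$ factors through a space of dimension $n_0-d$, and $n_0\geq d+\operatorname{rank}Q$. We have proved the following.

**Theorem 2.** *For $s\geq1/2$ and real $g$, the least number of components of a first-order minimally coupled equation describing spin $s$ with gyromagnetic ratio $g$ is*

$$\begin{cases}6s+1,& g=1/s,\\ 6s+3,& g=-1,\\ 6s+5,& g=-1/(s+1),\\ 8s+4,&\text{otherwise.}\end{cases}$$

*The minimum is attained by the Galilei covariant system (15).*

The first line is the result of Hagen and Hurley [9], which contains the Lévy-Leblond equation as the case $s=1/2$. The theorem gives the sharp bound for every $g$. For example, $g=2$ requires $8s+4$ components for each $s\geq1$.

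## VIII. Concluding Remarks

We have classified the charged particles of a single spin that admit a five-dimensionally covariant equation in phase space with a second-order Schrödinger reduction. On the light cone, the scalar and spinor cases of Ref. [6] are the only ones, and no non-minimal term can change $g=2$. Off the light cone, spin 1/2 can have any $g$, and exactly one further spin appears, namely $s=1$ with $g=1$. With Galilei covariance alone, every spin and gyromagnetic ratio is possible, and Theorem 2 gives the least number of components.

Theorem 1 concerns square systems with a polynomial reduction. It does not cover overdetermined systems, fields with their own gauge invariance, multiplets of several spins, or effective equations valid order by order in the external field. We have not decided whether spin 3/2 can be described with a Hamiltonian of higher than second order.
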